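\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ehk}{\e_{HK}}
\newcommand{\length}{\lambda}
\newcommand{\brq}{^{[q]}}
\newcommand{\inc}{\subseteq}

\begin{document}

\title[An elementary lower bound for Hilbert-Kunz multiplicities]
{An elementary lower bound for Hilbert-Kunz multiplicities in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of prime characteristic and dimension
$d\ge1$. We prove by a short length count that
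$\ehk(R)\ge 1+(\e(R)-1)/d^d$. In particular $\ehk(R)\ge 1+1/d^d$ when $R$ is
formally unmixed and not regular, which implies the uniform lower bound of
Aberbach and Enescu.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring of prime characteristic $p$ and
dimension $d\geq 1$. The letter $q$ always stands for a power of $p$, and
$I\brq$ is the ideal generated by the $q$th powers of the elements of an ideal
$I$. We write $\length(-)$ for length.

\begin{Def}
The \emph{Hilbert-Samuel multiplicity} of a finitely generated $R$-module
$M\neq0$ of dimension $s$, and the \emph{Hilbert-Kunz multiplicity} of $R$, are
\[
\e(M)=\lim_{n\to\infty} s!\,\frac{\length(M/\m^nM)}{n^s}
\qquad\text{and}\qquad
\ehk(R)=\lim_{q\to\infty}\frac{\length(R/\m\brq)}{q^d}.
\]
The first is a positive integer, equal to $\length(M)$ if $s=0$. The second
exists by \cite{Mo}.
\end{Def}

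The ring $R$ is \emph{formally unmixed} if $\dim \hat R/P=d$ for every
associated prime $P$ of its completion $\hat R$. For such a ring, regularity is
equivalent to $\e(R)=1$ by a theorem of Nagata, and to $\ehk(R)=1$ by a theorem
of Watanabe and Yoshida \cite{WY}. As $\ehk(R)$ need not be an integer, the
latter result leaves room for singular rings with $\ehk(R)$ arbitrarily near
$1$. Blickle and Enescu \cite{BE} excluded this for fixed $d$ and $p$, and asked
for a gap independent of $p$. The optimal gap is predicted by a conjecture in
\cite{WY2}; a recent account of the known cases is in \cite{CM}. The question of
Blickle and Enescu was answered in \cite[Theorem 4.12]{AE}:

\begin{Thm}[Aberbach-Enescu]\label{thm:AE}
If $R$ is formally unmixed, not regular, and of dimension $d\ge2$, then
\[
\ehk(R)\ge 1+\frac1{d\cdot(d!(d-1)+1)^d}.
\]
\end{Thm}

Their proof first shows, using tight closure and canonical duality, that a ring
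of small Hilbert-Kunz multiplicity is Gorenstein and F-regular. It then adjoins
roots of parameters until the Brian\c con-Skoda theorem forces F-regularity to
fail, compares Hilbert-Kunz multiplicities along the resulting tower, and
finishes with a separate bound for Gorenstein rings that are not F-regular. The
refinements in \cite{AE2} and in the work of Celikbas, Dao, Huneke and Zhang
\cite{CDHZ} keep this plan. The simplest earlier proof we know is that of
\cite{CDHZ}, also presented in \cite[Theorem 8.13]{Hu}. It yields
$\ehk(R)\geq 1+1/(d!\,d^d)$, and handles the comparison along the tower by chains
of integrally closed ideals.

The purpose of this paper is to replace all of these steps by a direct count in
$R/\m\brq$. The outcome is Theorem~\ref{compare}, which needs no unmixedness:

\begin{Thm*}
Every Noetherian local ring $R$ of prime characteristic and dimension $d\ge1$
satisfies
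\[
\ehk(R)\ge 1+\frac{\e(R)-1}{d^d}.
\]
\end{Thm*}

Theorem~\ref{thm:AE} follows at once, with the better constant $1+1/d^d$
(Theorem~\ref{lowerbound}). The proof uses no tight closure, duality or integral
closure, no radical extensions, and no reduction to the Cohen-Macaulay case.
Apart from basic facts on Hilbert polynomials, it relies only on Nagata's
theorem, and that only to know that $\e(R)\ge2$. In particular the theorem of
Watanabe and Yoshida is a consequence rather than an ingredient.

The idea is as follows. Take general elements $x_1,\dots,x_d\in\m$ and an integer
$a$ slightly less than $q/d$. Then $\m\brq\inc(x_1^a,\dots,x_d^a)$. The larger
ideal has colength at least $\e(R)a^d$. The quotient of the two ideals has length
at least $q^d-a^d$, which is its length in a regular ring; we check this one
parameter at a time, in rings of dimension one.

Two earlier ideas lie behind the argument. Lowering the exponent of one parameter
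at a time from $q$ to about $q/d$ imitates, inside $R$, the tower of radical
extensions of \cite{AE}. Our Proposition~\ref{key} plays the role of the
inequality $\ehk(R)-1\ge(\ehk(R[x^{1/n}])-1)/n$, proved for Cohen-Macaulay normal
rings in \cite[Section 3]{CDHZ}, where the factor $d^{-d}$ already appears.
Second, large powers of the maximal ideal of a one-dimensional ring are Ulrich
modules in the sense of \cite{BHU}, and the use of such modules to bound lengths
by multiplicities is familiar from the work of Hochster and Hanes on Lech's
conjecture (see \cite{Ha}). We aim at simplicity and not at the best constant:
the full estimate of \cite{CDHZ} involves further invariants of $R$ and can be
stronger than ours.

\section{Conventions and known results}

All rings are Noetherian and all modules are finitely generated. Frobenius powers
commute with sums and products of ideals. If $D$ is a one-dimensional quotient of
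$R$ and $N\inc D$ is an ideal of finite colength, then $\dim N=1$ and
$\e(N)=\e(D)$, by additivity of multiplicities \cite[Theorem 14.6]{Mat}.

\begin{Thm}[Nagata, {\cite[(40.6)]{Na}}]\label{nagata}
A formally unmixed local ring $R$ with $\e(R)=1$ is regular.
\end{Thm}

The next two lemmas are standard, and we include their proofs. The first is a
case of \cite[Theorem 14.9]{Mat}. The second is the usual construction of
superficial elements.

\begin{Lma}\label{cut}
Let $M$ be an $R$-module of dimension $s\ge1$, let $n\geq 1$, and let $y\in\m^n$
satisfy $\dim M/yM=s-1$. Then $\e(M/yM)\ge n\e(M)$.
\end{Lma}

\begin{proof}
For $t>n$ the sequence
\[
M/\m^{t-n}M\xrightarrow{\ y\ }M/\m^tM\longrightarrow M/(yM+\m^tM)\longrightarrow0
\]
is exact. So the last module has length at least
$\length(M/\m^tM)-\length(M/\m^{t-n}M)$, which for $t\gg0$ is a polynomial in $t$
with leading term $n\e(M)\,t^{s-1}/(s-1)!$.
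\end{proof}

\begin{Lma}\label{general}
Suppose that $k$ is infinite, and put $e=\e(R)$. There are $x_1,\dots,x_d\in\m$
and an integer $r\ge1$ such that
\begin{itemize}
\item[a)] $\m^{r+1}=(x_1,\dots,x_d)\m^r$, so that $x_1,\dots,x_d$ is a system of
parameters;
\item[b)] for each $i$, the image of $\m^r$ in $R/(x_j: j\ne i)$ can be generated
by $e$ elements.
\end{itemize}
\end{Lma}

\begin{proof}
Let $G=\bigoplus_{n\geq0}\m^n/\m^{n+1}$. We choose $\xi_1,\dots,\xi_d\in G_1$ in
turn, writing $G^S=G/(\xi_j:j\in S)$. Take $\xi_i$ outside all associated primes,
other than $G_+$, of all the $G$-modules $G^S$ with $S\inc\{1,\dots,i-1\}$. This
is possible because these finitely many primes meet $G_1$ in proper subspaces and
$k$ is infinite. For such $S$, multiplication by $\xi_i$ on $G^S$ is injective in
large degrees, so the Hilbert polynomial of $G^{S\cup\{i\}}$ is the first
difference of that of $G^S$.

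The Hilbert polynomial of $G$ has leading term $e\,n^{d-1}/(d-1)!$. Adding the
elements of a set $S\inc\{1,\dots,d\}$ in increasing order, we find that the
Hilbert polynomial of $G^S$ is the constant $e$ if $|S|=d-1$, and is $0$ if
$|S|=d$. Lift $\xi_j$ to $x_j\in\m$. Since
\[
(G^S)_n=\m^n\big/\big((x_j:j\in S)\m^{n-1}+\m^{n+1}\big),
\]
Nakayama's lemma gives a) and b) for all large $r$.
\end{proof}

\section{Length bounds via one-dimensional quotients}

The following estimate is the only step in which the Frobenius map is needed.

\begin{Prop}\label{key}
Suppose that $k$ is infinite, and let $x_1,\dots,x_d$ be as in
Lemma~\ref{general}. For every $q$ and every integer $a$ with $0<a<q$,
\[
\length\left(\frac{\m\brq+(x_1^a,\dots,x_d^a)}{\m\brq}\right)\ge q^d-a^d.
\]
\end{Prop}

\begin{proof}
Let $e$ and $r$ be as in Lemma~\ref{general}, and put
$I_i=\m\brq+(x_1^a,\dots,x_i^a)$ for $0\le i\le d$. It is enough to show that
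\begin{equation}\label{eqn:step}
\length(I_i/I_{i-1})\ge a^{i-1}(q-a)q^{d-i}\qquad(1\le i\le d),
\end{equation}
because the right-hand sides add up to $q^d-a^d$.

Fix $i$, and set $x=x_i$, $L=(x_j:j\ne i)$, and
\[
D=R/(x_1^a,\dots,x_{i-1}^a,x_{i+1}^q,\dots,x_d^q),\qquad M=(\m^r)\brq D.
\]
The ring $D$ has dimension one, $x$ is a parameter on it, and $L\brq D=0$. By
Lemma~\ref{general} there are $u_1,\dots,u_e\in R$ with
\[
\m^r+L=(u_1,\dots,u_e)+L\qquad\text{and}\qquad \m\cdot\m^r+L=x\m^r+L.
\]
Taking $q$th Frobenius powers of these equalities and passing to $D$ gives
\[
M=(u_1^q,\dots,u_e^q)D\qquad\text{and}\qquad \m\brq M=x^qM.
\]
Since $x_1^a,\dots,x_{i-1}^a$ kill $D$, it follows that $I_{i-1}M=x^qM$ and
$I_iM=x^aM$. Hence $(c_1,\dots,c_e)\mapsto\sum_j c_ju_j^q$ defines a surjection
\[
(I_i/I_{i-1})^{\oplus e}\longrightarrow x^aM/x^qM.
\]
The ideal $N=x^aM$ has finite colength in $D$, so $\e(N)=\e(D)$. Applying
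Lemma~\ref{cut} once to $N$, and then $d-1$ times to pass from $R$ to $D$, we get
\[
e\cdot\length(I_i/I_{i-1})\ \ge\ \length(N/x^{q-a}N)\ \ge\ (q-a)\e(D)
\ \ge\ (q-a)\,a^{i-1}q^{d-i}\cdot e.
\]
Dividing by $e$ proves \eqref{eqn:step}.
\end{proof}

\section{Ordinary powers and comparison of the two multiplicities}

It remains to choose $a$ so small that $(x_1^a,\dots,x_d^a)$ contains $\m\brq$.

\begin{Thm}\label{compare}
Let $(R,\m,k)$ be a local ring of prime characteristic and dimension $d\ge1$.
Then
\[
\ehk(R)\ge 1+\frac{\e(R)-1}{d^d}.
\]
\end{Thm}

\begin{proof}
The flat extension $R\to R[Y]_{\m R[Y]}$ preserves the dimension and the
colengths of $\m^n$ and $\m\brq$, so we may assume that $k$ is infinite. Take
$x_1,\dots,x_d$ and $r$ from Lemma~\ref{general}. For $q\ge r+d$ put
$a=\lfloor (q-r)/d\rfloor$, so that $0<a<q$. By Lemma~\ref{general}~a) and the
pigeonhole principle,
\[
\m\brq\inc\m^q\inc(x_1,\dots,x_d)^{q-r}\inc(x_1,\dots,x_d)^{da}
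\inc(x_1^a,\dots,x_d^a).
\]
By $d$ applications of Lemma~\ref{cut}, the last ideal has colength at least
$\e(R)a^d$. Together with Proposition~\ref{key}, this gives
\[
\length(R/\m\brq)\ \ge\ \e(R)a^d+(q^d-a^d)\ =\ q^d+(\e(R)-1)a^d.
\]
Divide by $q^d$ and let $q\to\infty$, noting that $a/q\to1/d$.
\end{proof}

\begin{Rem}
Since $\ehk(R)\le\e(R)$ always holds, Theorem~\ref{compare} is an equality when
$d=1$ or $\e(R)=1$.
\end{Rem}

We conclude with the uniform bound, which contains Theorem~\ref{thm:AE}.

\begin{Thm}\label{lowerbound}
Let $R$ be a formally unmixed local ring of prime characteristic and dimension
$d\ge1$ which is not regular. Then
\[
\ehk(R)\ \ge\ 1+\frac1{d^d}\ \ge\ 1+\frac1{d\cdot(d!(d-1)+1)^d}.
\]
\end{Thm}

\begin{proof}
Theorem~\ref{nagata} shows that $\e(R)\ge2$, so the first inequality follows from
Theorem~\ref{compare}. The second holds because $d!(d-1)+1\ge d$.
\end{proof}

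\end{document}
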